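\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Milnor $K$-theory as a Galois module]{On the Galois module structure of Milnor $K$-theory for arbitrary finite Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a finite Galois extension with group $G$, and suppose that $E$ contains a primitive $p^m$th root of unity. We show that for every $r$ the $G$-module $K_rE/p^mK_rE$ is, up to projective summands, an extension of the twisted reduction of a flasque module by the reduction of a coflasque module. The extension classes in all degrees are controlled by a single class in degree one.

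For embeddable extensions this determines exactly which finite indecomposable modules occur as summands, for every finite group $G$, every $m$ and every $r\ge 2$. For arbitrary biquadratic extensions it shows that $K_rE/2K_rE$ is a direct sum of modules from a list of fourteen, independent of the field and of the degree. For cyclic extensions it gives a presentation in every degree which extends that of the exceptional modules $X_{\mathbf{a},d,m}$ of Min\'a\v{c}, Schultz and Swallow.
\end{abstract}


\maketitle

\parskip=8pt plus 2pt minus 2pt

\section{Introduction}

\subsection{Motivation}

One way to tell absolute Galois groups apart from other profinite groups is to pass to an open normal subgroup and ask how the finite quotient acts on its cohomology. By the norm residue theorem, this amounts to asking for the structure of the reduced Milnor $K$-groups
\[
k_{r,m}E:=K_rE/p^mK_rE
\]
as modules over $G=\Gal(E/F)$, where $E/F$ is a finite Galois extension. The problem has three parameters: the group $G$, the degree $r$, and the exponent $m$. For most $G$ and $m$ there is no hope of classifying all $\Z/p^m\Z[G]$-modules. The modules which come from fields, however, have been very special whenever they could be computed.

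The basic case is $r=m=1$ with $G$ a cyclic $p$-group, which was settled in \cite{MSS1}. Since then each parameter has been varied separately. Min\'a\v{c}, Schultz and Swallow allowed $m$ to be arbitrary in \cite{MSS2b}. They found that $E^\times/E^{\times p^m}$ is the sum of a permutation module and at most one exceptional summand. Outside of one special case, this summand has the form
\begin{equation}\label{eq:X}
X_{\mathbf{a},d,m}=\Big\langle y,x_0,\dots,x_{m-1}:\ (\sigma-d)y=\sum_i p^ix_i,\ \ \sigma^{p^{a_i}}x_i=x_i\Big\rangle,
\end{equation}
and its indecomposability is the subject of \cite{MSS2a}.

Higher degrees were treated for $m=1$ when $G$ has order $p$ \cite{LMS}, and when $p$ is odd and $E/F$ is cyclic and embeds in a larger cyclic $p$-extension \cite{LMSS}. Noncyclic groups have been studied mainly for $r=m=1$. Chemotti, Min\'a\v{c}, Schultz and Swallow \cite{CMSS} proved that at most nine indecomposables occur for the Klein $4$-group. There are also results for local fields \cite{Eimer} and for fields whose maximal pro-$p$ Galois group is free \cite{HMNST}.

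These results raise two questions. Is there a common reason for the simplicity of the decompositions? And does the simplicity persist when the group is noncyclic and the degree is large? In this paper we give a structure theorem in which all three parameters are arbitrary, and we use it to answer the second question in two substantial cases.

The idea is to study the module of Galois \emph{cocycles} before passing to cohomology classes. The norm residue theorem says that this module is the reduction of a coflasque module, in the sense familiar from the theory of algebraic tori \cite{EM,CTS1,CTS2}. Several of our tools have precedents. The lifting property of Galois cohomology has been used as a formal axiom in \cite{Positselski,DF}, and the stable module category was applied to power classes of local fields in \cite{Eimer}. The constructions with lattices and with function fields of tori come from \cite{EM,CTS1,CTS2}.

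\subsection{Statement of the main theorems}

Throughout, $p$ is a prime, $E/F$ is a finite Galois extension of fields of characteristic different from $p$, and $G=\Gal(E/F)$. We do not assume that $G$ is a $p$-group. We set $R_m=\Z/p^m\Z$ and $\mu=\mu_{p^m}$. When $\mu\subset E$, we regard $\mu$ as an $R_mG$-module. Two $R_mG$-modules are \emph{stably isomorphic}, written $X\sim Y$, if they become isomorphic after a projective module is added to each.

A torsion-free module $Q$ over $\Z G$ or $\Z_pG$ is \emph{coflasque} if $H^1(H,Q)=0$ for all subgroups $H\le G$. It is \emph{flasque} if $\hat H^{-1}(H,Q)=0$ for all $H\le G$, and it is a \emph{lattice} if it is finitely generated.

\begin{theorem}\label{th:structure}
There are coflasque $\Z_pG$-modules $Q_0=\Z_p,Q_1,Q_2,\dots$ and flasque $\Z_pG$-modules $\Phi_1,\Phi_2,\dots$, depending only on $E/F$ and $p$, for which the following hold whenever $r\ge1$ and $\mu_{p^m}\subset E$.
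\begin{enumerate}
\item There is an exact sequence of $R_mG$-modules
\[
0\to Q_{r-1}\otimes\mu\to C\to Q_r/p^mQ_r\to k_{r,m}E\to 0
\]
with $C$ free. More generally, for every $H\le G$ the cokernel of $C^H\to (Q_r/p^mQ_r)^H$ is $k_{r,m}(E^H)$.
\item There is an exact sequence of $R_mG$-modules
\begin{equation}\label{eq:extension}
0\to Q_r/p^mQ_r\to M\to \Phi_r\otimes\mu\to 0
\end{equation}
with $M\sim k_{r,m}E$.
\end{enumerate}
\end{theorem}

We will see that the class of \eqref{eq:extension} is governed by the case $r=1$, where it is the obstruction to a Galois embedding problem.

\begin{definition*}
The extension $E/F$ is \emph{$p^m$-embeddable} if the inflation map $H^2(G,A)\to H^2(F,A)$ is zero for every finite $R_mG$-module $A$.
\end{definition*}

In other words, every embedding problem for $E/F$ whose kernel is abelian of exponent dividing $p^m$ has a weak solution. This holds, for instance, if $E/F$ is defined over a subfield of $F$ of cohomological dimension at most $1$. For cyclic $p$-groups and $m=1$ it is the notion used in \cite{LMSS}; see Lemma \ref{le:embeddable}. For embeddable extensions we can say precisely which summands are possible.

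\begin{theorem}\label{th:embeddable}
Suppose that $\mu_{p^m}\subset E$. Let $\mathcal{L}$ be the class of indecomposable summands of the modules $Q/p^mQ$ and $\Phi\otimes\mu$, where $Q$ runs through the coflasque $\Z_pG$-lattices and $\Phi$ through the flasque $\Z_pG$-lattices.
\begin{enumerate}
\item If $E/F$ is $p^m$-embeddable, then for every $r\ge1$
\[
k_{r,m}E\ \sim\ Q_r/p^mQ_r\ \oplus\ (\Phi_r\otimes\mu),
\]
and every finite indecomposable summand of $k_{r,m}E$ lies in $\mathcal{L}$.
\item Conversely, let $X\in\mathcal{L}$ and $r\ge2$. There is a field $F'\supset F$ such that $E'=E\otimes_FF'$ is a field, $E'/F'$ is $p^m$-embeddable, and $X$ is a summand of $k_{r,m}E'$.
\end{enumerate}
\end{theorem}

Thus the list of possible summands is the same in all degrees $r\ge2$. Degree one is atypical, because $\Phi_1$ is a single lattice which depends only on $G$. This is the reason that exceptional summands of power classes are so scarce.

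The next theorem has no embeddability hypothesis. Let $p=2$, and let $G$ be the Klein $4$-group, with subgroups $H_1,H_2,H_3$ of order $2$. We write $\Omega^n$ for the $n$th Heller translate of the trivial module $\F_2$; it has dimension $2|n|+1$. For $0\neq\zeta\in H^n(G,\F_2)$ with $n\geq 1$, let $L_\zeta$ be the kernel of the map $\Omega^n\to\F_2$ representing $\zeta$. If $\lambda_i\in H^1(G,\F_2)$ is the character with kernel $H_i$, then $L_{\lambda_i}\simeq\F_2[G/H_i]$, and $L_{\lambda_i^2}$ has dimension $4$.

\begin{theorem}\label{th:biquadratic}
Let $E/F$ be any biquadratic extension, and let $r\ge1$. Then $K_rE/2K_rE$ is a direct sum of copies of the fourteen modules
\[
\F_2G,\qquad \Omega^n\ \ (-3\le n\le3),\qquad \F_2[G/H_i],\quad L_{\lambda_i^2}\ \ (i=1,2,3).
\]
Suppose further that $-1$ is a norm from $E$ to each of the fields $E^{H_i}$, as happens when $\sqrt{-1}\in F$. Then $\Omega^{\pm3}$ and the modules $L_{\lambda_i^2}$ do not occur.
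\end{theorem}

The nine modules which remain in the second statement are those listed for $r=1$ in \cite{CMSS}. Finally we return to the setting of \cite{MSS2a,MSS2b}.

\begin{theorem}\label{th:cyclic}
Let $G=\langle\sigma\rangle$ be cyclic of order $p^n>1$, and let $G_i$ be its quotient of order $p^i$. Suppose that $\mu_{p^m}\subset E$ and that $\sigma$ acts on $\mu$ as the $d$th power. Then for every $r\geq1$ the module $k_{r,m}E$ is stably isomorphic to an $R_mG$-module of the form
\[
\Big\langle \{y_j\},\{x_i\}:\ (\sigma^{p^{b_j}}-d^{p^{b_j}})y_j=\sum_i f_{ij}x_i,\ \ \sigma^{p^{a_i}}x_i=x_i\Big\rangle
\]
with $0\le a_i,b_j\le n$ and $f_{ij}\in R_mG$, in which the $x_i$ generate $\bigoplus_iR_mG_{a_i}$.

If $E/F$ embeds in a cyclic extension of degree $p^{n+m}$, then $k_{r,m}E$ is a direct sum of copies of the modules $R_mG_i$ and $R_mG_i\otimes\mu$, $0\le i\le n$.
\end{theorem}

When $r=1$ there is a single generator $y$, and it has $b=0$. This is the shape of \eqref{eq:X}.

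\subsection{Outline of paper}

Sections \ref{se:coflasque} and \ref{se:modules} collect what we need about coflasque modules and about $R_mG$-modules which may be infinite. In section \ref{se:cocycles} we construct the modules $Q_r$, prove Theorem \ref{th:structure}, and relate the extension classes in different degrees. Theorems \ref{th:embeddable} and \ref{th:cyclic} are proved in section \ref{se:embeddable}, and Theorem \ref{th:biquadratic} in section \ref{se:biquadratic}. In the final section we discuss the hypotheses and record what remains undecided.

\section{Coflasque Modules}\label{se:coflasque}

Let $I\subset\Z G$ be the augmentation ideal, and let $J=\Z G/\Z(\sum_{g\in G}g)$ be its dual. Tensor products carry the diagonal action. For every $G$-module $X$ and every $H\le G$ there are natural isomorphisms
\begin{equation}\label{eq:shift}
\hat H^i(H,J\otimes X)\simeq \hat H^{i+1}(H,X),\qquad \hat H^i(H,I\otimes X)\simeq \hat H^{i-1}(H,X).
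\end{equation}
Hence $J\otimes J\otimes Q$ is flasque when $Q$ is coflasque, and $I\otimes I\otimes\Phi$ is coflasque when $\Phi$ is flasque. If $P$ is a permutation module of any rank and $Q$ is coflasque, then Shapiro's lemma gives
\begin{equation}\label{eq:ext}
\Ext^1(P,Q)=0.
\end{equation}

Our first lemma is due to Colliot-Th\'el\`ene and Sansuc \cite[\S0]{CTS2}.

\begin{lemma}\label{le:envelope}
Every lattice $L$ over $\Z G$ or $\Z_pG$ fits into an exact sequence of lattices $0\to L\to L'\to P\to0$ with $L'$ coflasque and $P$ a permutation lattice. Every homomorphism from $L$ to a coflasque module extends to $L'$.
\end{lemma}

\begin{proof}
Choose a permutation lattice $P$ and a map $P\to J\otimes L$ which is surjective on $H$-invariants for all $H$. Let $L'$ be the kernel of $(\Z G\otimes L)\oplus P\to J\otimes L$. This map is surjective on all invariants and its source is coflasque, so $L'$ is coflasque. The projection $L'\to P$ is surjective with kernel $L$. The last statement follows from \eqref{eq:ext}.
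\end{proof}

\begin{lemma}\label{le:factor}
Let $Q$ be a coflasque $\Z_pG$-module, and let $X$ and $T$ be finite $R_mG$-modules. Then every homomorphism $X\to T\otimes Q$ factors through $T\otimes L'$ for some coflasque $\Z_pG$-lattice $L'$.
\end{lemma}

\begin{proof}
The module $Q$ is the directed union of its sublattices and $X$ is finitely presented. Hence the map factors through $T\otimes L$ for some sublattice $L$. By Lemma \ref{le:envelope} the inclusion $L\to Q$ factors through a coflasque lattice.
\end{proof}

\begin{lemma}\label{le:global}
Every coflasque $\Z_pG$-lattice $Q$ is a summand of $\Z_p\otimes L$ for some coflasque $\Z G$-lattice $L$.
\end{lemma}

\begin{proof}
Since $\Q_pG$ is semisimple, there is a lattice $Q'$ such that $Q\oplus Q'$ is a full lattice in some $(\Q_pG)^t$. Put $L_0=(Q\oplus Q')\cap(\Z[1/p]G)^t$. This is a $\Z G$-lattice with $\Z_p\otimes L_0=Q\oplus Q'$. Embed $L_0$ in a coflasque $\Z G$-lattice $L$ as in Lemma \ref{le:envelope}. By \eqref{eq:ext}, the projection $\Z_p\otimes L_0\to Q$ extends to $\Z_p\otimes L$.
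\end{proof}

We will use two known classifications.

\begin{proposition}\label{pr:known}\
\begin{enumerate}
\item {\rm(\cite{EM}; see \cite[Theorem A]{TW}.)} If $G$ is a cyclic $p$-group, then every coflasque $\Z_pG$-lattice is a permutation lattice.
\item {\rm(\cite[\S1]{CTS1}, \cite{Kunyavskii}.)} If $G$ is the Klein $4$-group and $L$ is a coflasque $\Z G$-lattice, then $L\oplus P\simeq (I\otimes I)^t\oplus P'$ for some $t\ge0$ and some permutation lattices $P,P'$.
\end{enumerate}
\end{proposition}

The second statement is usually given in dual form: the monoid of flasque classes of the Klein $4$-group is generated by the flasque class of $J$. That class is represented by $J\otimes J$.

\section{$R_mG$-Modules}\label{se:modules}

The ring $R_mG$ is quasi-Frobenius, so projective and injective modules coincide. We work in the stable category of all $R_mG$-modules, in which a map is zero if it factors through a projective. We recall its standard properties (compare \cite{Carlson}).

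The stable category is triangulated with shift $\Omega^{-1}$, and isomorphism in it is the relation $\sim$. Short exact sequences give triangles. Conversely, a stable map $B\to\Omega^{-1}A$ is the same thing as a class in $\Ext^1(B,A)$, and the middle term of the extension completes the triangle. In particular, we may replace the ends of an extension by stably isomorphic modules without changing the stable isomorphism class of the middle term.

Suppose that $X$ is free over $R_m$. Then tensoring with $X$ is exact and preserves projectives. We have $\Omega^{-1}X\sim J\otimes X$ and $\Omega X\sim I\otimes X$, and the group of stable maps from $X$ to $Y$ is $\hat H^0(G,\Hom_{R_m}(X,Y))$.

\begin{lemma}\label{le:summand}
Let $X$ be a finite, indecomposable, non-projective $R_mG$-module. If $X$ is a summand of $U\oplus V$ in the stable category, then $X$ is a summand of the module $U$ or of the module $V$.
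\end{lemma}

\begin{proof}
The identity of $X$ is a sum of three maps, which factor through $U$, through $V$, and through a projective. The endomorphism ring of $X$ is local, so one of the three is an automorphism. It cannot be the third.
\end{proof}

An infinite $R_mG$-module need not be a direct sum of indecomposables. The following well-known criterion will supply our decompositions.

\begin{lemma}\label{le:decompose}
Let $\mathcal{S}$ be a finite set of finite indecomposable $R_mG$-modules. A module $M$ is a direct sum of copies of members of $\mathcal{S}$ if and only if every map from a finite module to $M$ factors through a finite direct sum of such copies. Hence this class of modules is closed under summands and directed unions.
\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, then $M$ is a filtered colimit of finite direct sums of members of $\mathcal{S}$ \cite[Proposition 2.1]{Lenzing}. Let $Y$ be the sum of the members of $\mathcal{S}$, and let $\Lambda$ be its endomorphism ring. Then $\Hom(Y,M)$ is a flat right $\Lambda$-module and $\Hom(Y,M)\otimes_\Lambda Y\to M$ is an isomorphism, because both assertions hold for the finite sums and pass to filtered colimits. The ring $\Lambda$ is finite, so a flat $\Lambda$-module is a direct sum of modules $e\Lambda$ with $e$ a primitive idempotent. Therefore $M$ is a direct sum of modules $eY$, each isomorphic to a member of $\mathcal{S}$.
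\end{proof}

\begin{corollary}\label{co:reductions}
Let $Q$ be a coflasque $\Z_pG$-module of any rank.
\begin{enumerate}
\item If $G$ is a cyclic $p$-group, then $Q/p^mQ$ is a direct sum of copies of the modules $R_mG_i$.
\item If $p=2$ and $G$ is the Klein $4$-group, then $Q/2Q$ is a direct sum of copies of $\F_2$, $\Omega^2$, $\F_2[G/H_i]$ and $\F_2G$.
\end{enumerate}
\end{corollary}

\begin{proof}
For lattices this follows from Proposition \ref{pr:known}, Lemma \ref{le:global} and the Krull--Schmidt theorem, since $I\otimes I\otimes\F_2\sim\Omega^2$. The general case follows from Lemmas \ref{le:factor} and \ref{le:decompose}.
\end{proof}

\section{The Module of Cocycles}\label{se:cocycles}

Our only deep input is the norm residue theorem of Rost and Voevodsky \cite{Voevodsky}. For every field $L$ of characteristic different from $p$ it gives isomorphisms
\[
k_{r,m}L\simeq H^r(L,\mu_{p^m}^{\otimes r}),
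\]
natural in $L$ and compatible with reduction in $m$.

Let $G_E\subset G_F$ be the absolute Galois groups. For a finite $G_F$-module $A$, the modules $\Map(G_F^{i+1},A)$ of continuous maps form the standard resolution of $A$ by induced modules. Put
\[
C^i(A)=\Map(G_F^{i+1},A)^{G_E}.
\]
This is a complex of $G$-modules with the following properties (see \cite[Ch.~I, \S\S2--3]{NSW}).
\begin{enumerate}
\item[(a)] For $H\le G$ the complex $C^\bullet(A)^H$ computes $H^*(E^H,A)$, and the functor $A\mapsto C^i(A)^H$ is exact.
\item[(b)] We have $C^i(A)\simeq\Map(G,Y)$, where $Y=\Map(G_F^i,A)$ has trivial action. Hence $C^i(A)$ is free over $R_mG$ when $A$ is free over $R_m$.
\item[(c)] If $A$ is an $R_mG$-module, then $C^\bullet(A)=C^\bullet(R_m)\otimes A$.
\end{enumerate}

\begin{definition*}
Let $Z^r_m\subset C^r(\mu_{p^m}^{\otimes r})$ be the submodule of cocycles. Set
\[
Q_r=\varprojlim_m Z_m^r\qquad\text{and}\qquad \Phi_r=J\otimes J\otimes Q_{r-1}.
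\]
\end{definition*}

\begin{lemma}\label{le:cocycles}
We have $Q_0=\Z_p$. For every $r$ the module $Q_r$ is coflasque, and $Q_r/p^mQ_r\simeq Z_m^r$ for all $m$.
\end{lemma}

\begin{proof}
The case $r=0$ is clear, so let $r\ge1$ and $H\le G$. For $j\ge1$ we claim that
\[
0\to (Z^r_j)^H\xrightarrow{\ p^m\ }(Z^r_{m+j})^H\to (Z^r_m)^H\to0
\]
is exact. Only surjectivity is in question. The class of an element of $(Z_m^r)^H$ in $H^r(E^H,\mu_{p^m}^{\otimes r})$ is a sum of symbols, so it lifts to $H^r(E^H,\mu_{p^{m+j}}^{\otimes r})$. Coboundaries of $H$-invariant cochains lift by (a). This proves the claim.

Now pass to the limit over $j$. The transition maps are surjective, so we obtain exact sequences
\[
0\to Q_r^H\xrightarrow{\ p^m\ }Q_r^H\to(Z_m^r)^H\to0.
\]
Taking $H=1$ shows that $Q_r$ is torsion-free and that $Q_r/p^mQ_r\simeq Z^r_m$. For general $H$, the long exact cohomology sequence then shows that $p^m$ is injective on $H^1(H,Q_r)$. This $\Z_p$-module is killed by $|H|$, so it is zero.
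\end{proof}

\begin{remark*}
The modules $Q_r$ carry familiar arithmetic information. By (a) and (b), the group $H^1(H,Z^r_m)$ is the kernel of restriction from $E^H$ to $E$ on $H^{r+1}(-,\mu_{p^m}^{\otimes r})$. Taking the direct limit over $m$ gives
\[
H^2(H,Q_r)\simeq\ker\Big(H^{r+1}(E^H,\Q_p/\Z_p(r))\to H^{r+1}(E,\Q_p/\Z_p(r))\Big).
\]
For $r=1$ this is the $p$-part of the relative Brauer group of $E/E^H$.
\end{remark*}

For the rest of this section we assume that $\mu_{p^m}\subset E$. We write $C^\bullet=C^\bullet(R_m)$, and we let
\[
\tau_r:B^r\to Z^r
\]
be the inclusion of the coboundaries in the cocycles of this complex. By (c) and Lemma \ref{le:cocycles},
\begin{equation}\label{eq:twist}
Z^r\otimes\mu^{\otimes r}\simeq Q_r/p^mQ_r,\qquad (Z^r/B^r)\otimes\mu^{\otimes r}\simeq k_{r,m}E.
\end{equation}
In particular each $Z^r$ is free over $R_m$. Free $R_m$-modules are injective, so each $B^{r+1}\simeq C^r/Z^r$ is also free over $R_m$, and the inclusions $B^r\subset Z^r\subset C^r$ split over $R_m$.

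\begin{proof}[Proof of Theorem \ref{th:structure}]
The modules $Q_r$ are coflasque by Lemma \ref{le:cocycles}, and the $\Phi_r$ are flasque by \eqref{eq:shift}. Tensor the exact sequence
\[
0\to Z^{r-1}\to C^{r-1}\to Z^r\to Z^r/B^r\to0
\]
with $\mu^{\otimes r}$. By \eqref{eq:twist} and (b) we obtain the sequence in (1). The assertion about $H$ is (a).

Since $C^{r-1}$ is free, $B^r\sim\Omega^{-1}Z^{r-1}$, and so $\Omega^{-1}B^r\sim J\otimes J\otimes Z^{r-1}$. Thus we have a triangle
\[
Z^r\to Z^r/B^r\to J\otimes J\otimes Z^{r-1}\to\Omega^{-1}Z^r
\]
whose last map is $\Omega^{-1}\tau_r$, up to sign. Tensoring with $\mu^{\otimes r}$ gives (2).
\end{proof}

The proof shows that the class of \eqref{eq:extension} is $\tau_r$, up to a shift, a twist and a sign. We now reduce the study of this class to degree one.

\begin{lemma}\label{le:product}
In the stable category, $\tau_r$ factors through the map
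\[
\tau_1\otimes 1:B^1\otimes Z^{r-1}\to Z^1\otimes Z^{r-1}.
\]
\end{lemma}

\begin{proof}
The cup product
\[
(f\cup g)(\gamma_0,\dots,\gamma_{i+j})=f(\gamma_0,\dots,\gamma_i)\,g(\gamma_i,\dots,\gamma_{i+j})
\]
on $C^\bullet$ is $G$-equivariant, and $\partial(f\cup z)=\partial f\cup z$ when $z$ is a cocycle. It therefore gives a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to& Z^0\otimes Z^{r-1}&\to& C^0\otimes Z^{r-1}&\to& B^1\otimes Z^{r-1}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to& Z^{r-1}&\to& C^{r-1}&\to& B^r&\to&0.
\end{array}
\]
The left vertical map is an isomorphism because $Z^0=R_m$. Both middle terms are projective. Hence the right vertical map is a stable isomorphism. Its composite with $\tau_r$ equals $\tau_1\otimes1$ followed by the cup product $Z^1\otimes Z^{r-1}\to Z^r$.
\end{proof}

\begin{lemma}\label{le:embeddable}
Let $H\le G$. Then $E/E^H$ is $p^m$-embeddable if and only if $\tau_1$ is zero in the stable category of $R_mH$-modules. If $H$ is cyclic of order $p^n>1$, this happens if and only if $E/E^H$ embeds in a cyclic extension of degree $p^{n+m}$.
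\end{lemma}

\begin{proof}
Let $D^\bullet=\Map(G^{\bullet+1},R_m)\subset C^\bullet$ be the subcomplex of inflated cochains. It is a resolution of $R_m$ by free $R_mH$-modules, and $D^0=C^0$. Hence the exact sequence $0\to B^1\to D^1\to\partial D^1\to0$ maps to the exact sequence $0\to Z^1\to C^1\to B^2\to0$, by $\tau_1$ on the left.

Let $A$ be a finite $R_mH$-module. Both sequences split over $R_m$, so they remain exact after tensoring with $A$. The complexes $(D^\bullet\otimes A)^H$ and $(C^\bullet\otimes A)^H$ compute $H^*(H,A)$ and $H^*(E^H,A)$. We find
\begin{align*}
H^1(H,B^1\otimes A)&=(\partial D^1\otimes A)^H/\partial\big((D^1\otimes A)^H\big)=H^2(H,A),\\
H^1(H,Z^1\otimes A)&=(B^2\otimes A)^H/\partial\big((C^1\otimes A)^H\big)\subset H^2(E^H,A).
\end{align*}
Under these identifications, inflation is the map induced by $\tau_1\otimes1$. If $\tau_1$ is stably zero over $H$, then $\tau_1\otimes 1$ factors through a cohomologically trivial module, and so inflation vanishes.

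Conversely, take $A=I\otimes I\otimes R_m$. If inflation vanishes for $A$, then by \eqref{eq:shift} the map $\tau_1$ induces zero on $\hat H^{-1}(H,-)$. Now $B^1\simeq J\otimes R_m$, so the group of stable $H$-maps from $B^1$ to a module $Y$ is $\hat H^0(H,I\otimes Y)\simeq\hat H^{-1}(H,Y)$, naturally in $Y$. Thus composition with $\tau_1$ kills the identity of $B^1$, and $\tau_1$ is stably zero.

If $H$ is cyclic, then $\hat H^1\simeq\hat H^{-1}$, so we may take $A=R_m$ in the last paragraph. The group $H^2(H,R_m)$ is generated by the class of the extension $\Z/p^{n+m}\Z\to H$. Every weak solution of the corresponding embedding problem is surjective, and the last assertion follows.
\end{proof}

\section{Embeddable and Cyclic Extensions}\label{se:embeddable}

\begin{proof}[Proof of Theorem \ref{th:embeddable}]
(1). By Lemmas \ref{le:embeddable} and \ref{le:product}, every $\tau_r$ is stably zero. Hence \eqref{eq:extension} splits, which gives the stable isomorphism.

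Let $X$ be a finite indecomposable summand of $k_{r,m}E$. If $X$ is projective, then $X\in\mathcal{L}$ because $\Z_pG$ is coflasque. Otherwise, by Lemma \ref{le:summand}, it is a summand of $R_m\otimes Q_r$ or of $(J\otimes J\otimes\mu)\otimes Q_{r-1}$. By Lemma \ref{le:factor} the split inclusion factors through $L'/p^mL'$ or through $(J\otimes J\otimes L')\otimes\mu$, where $L'$ is a coflasque lattice. Then $X$ is a summand of that module, so $X\in\mathcal{L}$.

(2). If $X$ is a summand of the reduction of a coflasque lattice, let $Q$ be that lattice. Otherwise $X$ is a non-projective summand of $\Phi\otimes\mu$ for a flasque lattice $\Phi$, and we put $Q=I\otimes I\otimes\Phi$. In either case, use Lemma \ref{le:global} to choose a coflasque $\Z G$-lattice $L$ such that $Q/p^mQ$ is a summand of $L/p^mL$.

The field $F$ has a regular extension $F_0$ which is pseudo algebraically closed, and the absolute Galois group of $F_0$ is projective \cite[Proposition 13.4.6, Theorem 11.6.2]{FJ}. Put $E_0=E\otimes_FF_0$. Then $E_0/F_0$ is $p^m$-embeddable, as is every $G$-extension obtained from it by enlarging the base field.

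Let $E_1$ be the fraction field of the group ring $E_0[L]$, on which $G$ acts through both $E_0$ and $L$. Put $F_1=E_1^G$, so that $E_1=E_0\otimes_{F_0}F_1$. The ring $E_0[L]$ is a unique factorization domain with unit group $E_0^\times\times L$. Hence $E_1^\times/(E_0^\times\times L)$ is a permutation module. By \eqref{eq:ext} the projection $E_0^\times\times L\to L$ extends to $E_1^\times$. Therefore the natural map
\begin{equation}\label{eq:split}
L/p^mL\to k_{1,m}E_1
\end{equation}
is a split injection of $R_mG$-modules.

We claim that \eqref{eq:split} lifts to the module of cocycles $Z^1_m$ attached to $E_1/F_1$. Put $A=\Hom(L,\mu)$. The fraction field of $E_0[p^{-m}L]$ is Galois over $F_1$ with group $A\rtimes G$, where $A$ acts by multiplying monomials by roots of unity. The first component of the homomorphism $G_{F_1}\to A\rtimes G$ is a $1$-cocycle with values in $A$, and its restriction to $G_{E_1}$ is the Kummer pairing with $L$. In homogeneous form it is a $G$-invariant cocycle in $C^1(A)=\Hom(L,C^1(\mu))$. This is a $G$-homomorphism $L\to Z_m^1$ which lifts \eqref{eq:split}, as claimed.

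It follows that $Q/p^mQ$ is a summand both of $k_{1,m}E_1$ and of $Z^1_m=Q_1/p^mQ_1$. In the first case, then, $X$ is a summand of $k_{1,m}E_1$. In the second case
\[
\Phi\otimes\mu\sim J\otimes J\otimes Q\otimes\mu,
\]
and the right side is a summand of $\Phi_2\otimes\mu$. By part (1) and Lemma \ref{le:summand}, $X$ is a summand of $k_{2,m}E_1$.

Finally, let $t$ be an indeterminate fixed by $G$. Multiplication by $\{t\}$ and the residue at $t=0$ exhibit $k_{s,m}E_1$ as a summand of $k_{s+1,m}E_1(t)$. We may therefore take for $F'$ a purely transcendental extension of $F_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cyclic}]
By Corollary \ref{co:reductions} we can write
\[
Q_r/p^mQ_r\simeq\bigoplus_iR_mG_{a_i},\qquad Q_{r-1}/p^mQ_{r-1}\simeq\bigoplus_jR_mG_{b_j}.
\]
The exact sequence $0\to\Z\to\Z G\xrightarrow{\sigma-1}\Z G\to\Z\to0$ shows that $\Omega^{-2}Y\sim Y$ whenever $Y$ is free over $R_m$. Hence $\Phi_r\otimes\mu\sim Q_{r-1}\otimes\mu$, and Theorem \ref{th:structure} gives an exact sequence
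\[
0\to\bigoplus_iR_mG_{a_i}\to M\to\bigoplus_j\big(R_mG_{b_j}\otimes\mu\big)\to0
\]
with $M\sim k_{r,m}E$. We have
\[
R_mG_b\otimes\mu\simeq R_mG/\langle\sigma^{p^b}-d^{p^b}\rangle.
\]
Let the $x_i$ generate the summands on the left, and let the $y_j$ lift generators of the summands on the right. Then $(\sigma^{p^{b_j}}-d^{p^{b_j}})y_j$ is a finite sum $\sum_if_{ij}x_i$. These relations, together with those of the $x_i$, present $M$.

If $E/F$ embeds in a cyclic extension of degree $p^{n+m}$, then the sequence splits by Lemmas \ref{le:embeddable} and \ref{le:product}. Since $k_{r,m}E$ is a summand of the sum of $M$ and a free module, Lemma \ref{le:decompose} completes the proof.
\end{proof}

\section{Biquadratic Extensions}\label{se:biquadratic}

In this section $p=2$, $m=1$, and $G$ is the Klein $4$-group. By Theorem \ref{th:structure} and Corollary \ref{co:reductions} there is an exact sequence
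\begin{equation}\label{eq:klein}
0\to A\to M\to B\to0,\qquad M\sim k_{r,1}E,
\end{equation}
whose class is $\Omega^{-1}\tau_r$, and in which
\begin{itemize}
\item $A$ is a direct sum of copies of $\F_2$, $\Omega^2$ and the $\F_2[G/H_i]$;
\item $B$ is a direct sum of copies of $\Omega^{-2}$, $\F_2$ and the $\F_2[G/H_i]$.
\end{itemize}
By itself this excludes nothing, since every non-projective indecomposable $\F_2G$-module is an extension of one trivial module by another. The restriction comes from Lemma \ref{le:product}. Recall that $H^*(G,\F_2)=\F_2[\lambda_1,\lambda_2]$ and $\lambda_3=\lambda_1+\lambda_2$, and put
\[
\theta=\lambda_1\lambda_2\lambda_3\in H^3(G,\F_2).
\]

\begin{lemma}\label{le:theta}
The image of the connecting map $H^*(G,B)\to H^{*+1}(G,A)$ of \eqref{eq:klein} is annihilated by $\theta$.
\end{lemma}

\begin{proof}
View $\theta$ as a stable map $\F_2\to\Omega^{-3}$. The stable maps $f$ with $\theta\otimes f=0$ are closed under composition with arbitrary maps, under shifts, and under tensoring with modules. So by Lemma \ref{le:product} it suffices to prove that $\theta\otimes\tau_1=0$.

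Since $B^1\simeq\Omega^{-1}$, the map $\tau_1$ is an element of $\hat H^{-1}(G,Z^1)$. By Corollary \ref{co:reductions} it is enough to show that $\theta$ annihilates $\hat H^{-1}(G,Y)$ when $Y$ is $\F_2[G/H_i]$, $\F_2$ or $\Omega^2$. The first case holds because $\theta$ restricts to zero on $H_i$.

For the other cases, note that neither $\lambda_1$ nor $\theta$ is a unit in $\hat H^*(G,\F_2)$, because both restrict to zero on $H_1$. Since $\hat H^0(G,\F_2)=\F_2$, it follows that $\lambda_1$ annihilates $\hat H^{-1}(G,\F_2)$ and that $\theta$ annihilates $\hat H^{-3}(G,\F_2)=\hat H^{-1}(G,\Omega^2)$.
\end{proof}

To exploit this we pass to the projective line $\mathbb{P}^1=\operatorname{Proj}\F_2[\lambda_1,\lambda_2]$. For a finite $\F_2G$-module $X$, let $\Fc(X)$ be the coherent sheaf attached to the graded module $H^*(G,X)$. A short exact sequence $0\to A_0\to X\to B_0\to0$ gives an exact sequence
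\begin{equation}\label{eq:sheaves}
\Fc(B_0)(-1)\xrightarrow{\ \delta\ }\Fc(A_0)\to\Fc(X)\to\Fc(B_0)\xrightarrow{\delta(1)}\Fc(A_0)(1).
\end{equation}
The following is a restatement of the classification of $\F_2G$-modules.

\begin{lemma}\label{le:dictionary}
The finite non-projective indecomposable $\F_2G$-modules are the $\Omega^n$ with $n\in\Z$, and the $L_{f^e}$ with $f$ an irreducible form and $e\ge1$. We have $\Fc(\Omega^n)\simeq\Oc(-n)$ and $\Fc(L_{f^e})\simeq\Oc/(f^e)$.
\end{lemma}

\begin{proof}
The first formula holds because $\hat H^i(G,\Omega^n)=\hat H^{i-n}(G,\F_2)$. The second follows from the cohomology sequence of $0\to L_{f^e}\to\Omega^n\to\F_2\to0$, where $n=\deg f^e$.

The module $L_{f^e}$ has no free summand, since such a summand would split off $\Omega^n$. Its sheaf is indecomposable, and every non-projective module has a nonzero sheaf. Hence the $L_{f^e}$ are indecomposable, and they are pairwise non-isomorphic. By \cite[Theorem 4.3.3]{Benson}, the odd-dimensional indecomposables are the $\Omega^n$, and the non-projective indecomposables of dimension $2n$ are in bijection with the powers of irreducible forms of degree $n$. So the list is complete.
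\end{proof}

\begin{lemma}\label{le:finite}
Let $0\to A_0\to X\to B_0\to0$ be an exact sequence of finite modules, with $A_0$ and $B_0$ of the same form as $A$ and $B$. Suppose that $\theta$ annihilates the image of the connecting map. Then every indecomposable summand of $X$ is among the fourteen modules of Theorem \ref{th:biquadratic}.

If moreover $A_0$ and $B_0$ have no summands $\F_2[G/H_i]$, then every non-projective indecomposable summand of $X$ is some $\Omega^n$ with $|n|\le2$.
\end{lemma}

\begin{proof}
Write $\Fc(A_0)=\Ec_A\oplus\Tc_A$ and $\Fc(B_0)=\Ec_B\oplus\Tc_B$. Here $\Ec_A$ is a sum of copies of $\Oc$ and $\Oc(-2)$, and $\Ec_B$ is a sum of copies of $\Oc(2)$ and $\Oc$. The torsion sheaves $\Tc_A$ and $\Tc_B$ come from the summands $\F_2[G/H_i]$ and are killed by $\theta$.

By hypothesis the image of $\delta$ lies in $\Tc_A$. So \eqref{eq:sheaves} gives an exact sequence
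\[
0\to\Ec_A\oplus\Tc\to\Fc(X)\to\mathcal{K}\to0,
\]
where $\Tc$ is a quotient of $\Tc_A$, and $\mathcal{K}\subset\Ec_B\oplus\Tc_B$ contains $\theta\Ec_B\simeq\Ec_B(-3)$.

The torsion subsheaf of $\Fc(X)$ is an extension of a subsheaf of $\Tc_B$ by $\Tc$, so it is killed by $\theta^2$. By Lemma \ref{le:dictionary}, a summand $L_{f^e}$ of $X$ must have $f=\lambda_i$ for some $i$, and $e\le2$.

Now let $\Oc(s)$ be a summand of $\Fc(X)$. If the projection $\Fc(X)\to\Oc(s)$ is nonzero on $\Ec_A$, then $s\ge-2$. Otherwise it factors through $\mathcal{K}$. It is then nonzero on $\theta\Ec_B$, because $\mathcal{K}/\theta\Ec_B$ is torsion, and so $s\ge-3$.

Next consider the inclusion $\Oc(s)\to\Fc(X)$. If the induced map to $\Ec_B$ is nonzero, then $s\le2$. Otherwise $\Oc(s)$ maps into $\Tc_B$. In that case $\theta\Oc(s)\simeq\Oc(s-3)$ embeds in $\Ec_A\oplus\Tc$, and so $s\le3$. By Lemma \ref{le:dictionary}, a summand $\Omega^n$ of $X$ therefore has $|n|\le3$.

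Under the additional hypothesis $\Tc_A=\Tc_B=0$, so $\delta=0$ and $\Fc(X)$ is an extension of $\Ec_B$ by $\Ec_A$. It is then torsion-free, and the same argument gives $-2\le s\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:biquadratic}]
Let a finite subset of $M$ be given. Its image in $B$ lies in a finite subsum $B_0$. Choose a finite submodule $X'\subset M$ which contains the subset and has image $B_0$. Choose a finite subsum $A_0\subset A$ which contains $X'\cap A$, and put $X=X'+A_0$. Then $0\to A_0\to X\to B_0\to0$ is exact.

The map $H^*(G,A_0)\to H^*(G,A)$ is injective. So by Lemma \ref{le:theta} this sequence satisfies the hypothesis of Lemma \ref{le:finite}. Thus $M$ is a directed union of finite direct sums of the fourteen modules. Since $k_{r,1}E$ is a summand of the sum of $M$ and a free module, the first statement follows from Lemma \ref{le:decompose}.

Now suppose that $-1$ is a norm from $E$ to each $E^{H_i}$. Then each $E/E^{H_i}$ embeds in a cyclic extension of degree $4$. By Lemmas \ref{le:embeddable} and \ref{le:product}, the sequence \eqref{eq:klein} splits over each $H_i$. Write
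\[
A=A'\oplus A_1\oplus A_2\oplus A_3,\qquad B=B'\oplus B_1\oplus B_2\oplus B_3,
\]
where $A_i$ and $B_i$ collect the summands $\F_2[G/H_i]$. These modules are induced from $H_i$. By Shapiro's lemma, restriction to $H_i$ is injective on $\Ext^1(B_i,A)$ and on $\Ext^1(B,A_i)$. Hence the class of \eqref{eq:klein} lies in $\Ext^1(B',A')$. So $M$ is the direct sum of the $A_i$, the $B_i$, and an extension of $B'$ by $A'$. We apply the preceding argument to this extension, using the second part of Lemma \ref{le:finite}.
\end{proof}

\begin{corollary}
Let $G$ be a finite group whose Sylow $2$-subgroup is a Klein $4$-group, such as $A_4$ or $A_5$. There is a finite set of finite $\F_2G$-modules such that, for every $G$-extension $E/F$ of characteristic different from $2$ and every $r\geq1$, the module $K_rE/2K_rE$ is a direct sum of copies of its members.
\end{corollary}

\begin{proof}
Every $\F_2G$-module is a summand of the module induced from its restriction to a Sylow $2$-subgroup. Now use Theorem \ref{th:biquadratic} and Lemma \ref{le:decompose}.
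\end{proof}

\section{Necessity of conditions}

The hypothesis $\mu_{p^m}\subset E$ cannot be removed from Theorem \ref{th:structure}(2). An extension of two free $R_m$-modules is free over $R_m$. But if $E$ is a finite field whose multiplicative group has order divisible by $p$ and not by $p^2$, then $k_{1,2}E$ has order $p$. Extensions with too few roots of unity are still covered by Theorem \ref{th:structure}(1), applied to $E(\mu_{p^m})/F$ and the subgroup which fixes $E$.

Embeddability cannot be removed from Theorem \ref{th:embeddable}(1). Let $p$ be odd, and let $q$ be a prime power such that $p$ divides $q-1$ but $p^2$ does not. Take $F=\F_q((t))$ and $E=F(t^{1/p})$. Then $k_{1,1}E$ has a basis consisting of $t^{1/p}$ and a primitive $p$th root of unity, and it is indecomposable of dimension $2$. After adjoining indeterminates, it appears as a summand in every positive degree. On the other hand, for a group of order $p$ the flasque and coflasque lattices are permutation lattices, so the members of $\mathcal{L}$ have dimension $1$ or $p$.

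Two questions are not settled here. First, for extensions which are not embeddable, we have not determined which classes \eqref{eq:extension} are realized by fields. Lemma \ref{le:product} gives a necessary condition, and we do not know whether it is sufficient. In particular we have not determined which matrices $(f_{ij})$ occur in Theorem \ref{th:cyclic}. Second, Theorem \ref{th:biquadratic} is an upper bound. The five modules $\Omega^{\pm3}$ and $L_{\lambda_i^2}$ are absent in degree one by \cite{CMSS}, and in all degrees when $\sqrt{-1}\in F$. We do not know whether they occur in the remaining cases.

\begin{thebibliography}{99}

\bibitem{Benson} {\sc D.~Benson}. \emph{Representations and cohomology I}. Cambridge: Cambridge University Press, 1991.

\bibitem{Carlson} {\sc J.~Carlson}. \emph{Modules and group algebras}. Lectures in Mathematics ETH Z\"urich. Basel: Birkh\"auser, 1996.

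\bibitem{CMSS} {\sc F.~Chemotti, J.~Min\'a\v{c}, A.~Schultz, J.~Swallow}. Galois module structure of square power classes for biquadratic extensions. \emph{Canad.\ J.\ Math.} {\bf 75} (2023), 804--827.

\bibitem{CTS1} {\sc J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc}. La $R$-\'equivalence sur les tores. \emph{Ann.\ Sci.\ \'Ecole Norm.\ Sup.} (4) {\bf 10} (1977), 175--229.

\bibitem{CTS2} {\sc J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc}. Principal homogeneous spaces under flasque tori: applications. \emph{J.\ Algebra} {\bf 106} (1987), 148--205.

\bibitem{DF} {\sc C.~De Clercq, M.~Florence}. Smooth profinite groups, I: geometrizing Kummer theory. Preprint, 2020.

\bibitem{Eimer} {\sc A.~Eimer}. Galois module structure of $p$th power classes of abelian extensions of local fields. arXiv:2006.15978.

\bibitem{EM} {\sc S.~Endo, T.~Miyata}. On a classification of the function fields of algebraic tori. \emph{Nagoya Math.\ J.} {\bf 56} (1975), 85--104.

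\bibitem{FJ} {\sc M.~Fried, M.~Jarden}. \emph{Field arithmetic}, 3rd edition. Berlin: Springer, 2008.

\bibitem{HMNST} {\sc L.~Heller, J.~Min\'a\v{c}, T.T.~Nguyen, A.~Schultz, N.D.~T\^an}. Galois module structure of some elementary $p$-abelian extensions. \emph{Israel J.\ Math.} {\bf 257} (2023).

\bibitem{Kunyavskii} {\sc B.~Kunyavski\u{\i}}. On tori with a biquadratic splitting field. \emph{Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.} {\bf 42} (1978), 580--587.

\bibitem{LMSS} {\sc N.~Lemire, J.~Min\'a\v{c}, A.~Schultz, J.~Swallow}. Galois module structure of Galois cohomology for embeddable cyclic extensions of degree $p^n$. \emph{J.\ London Math.\ Soc.} {\bf 81} (2010), 525--543.

\bibitem{LMS} {\sc N.~Lemire, J.~Min\'a\v{c}, J.~Swallow}. Galois module structure of Galois cohomology and partial Euler--Poincar\'e characteristics. \emph{J.\ Reine Angew.\ Math.} {\bf 613} (2007), 147--173.

\bibitem{Lenzing} {\sc H.~Lenzing}. Homological transfer from finitely presented to infinite modules. In \emph{Abelian group theory}, Lecture Notes in Math.\ 1006, 734--761. Berlin: Springer, 1983.

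\bibitem{MSS1} {\sc J.~Min\'a\v{c}, A.~Schultz, J.~Swallow}. Galois module structure of $p$th-power classes of cyclic extensions of degree $p^n$. \emph{Proc.\ London Math.\ Soc.} {\bf 92} (2006), 307--341.

\bibitem{MSS2a} {\sc J.~Min\'a\v{c}, A.~Schultz, J.~Swallow}. On the indecomposability of a remarkable new family of modules appearing in Galois theory. arXiv:2105.13408.

\bibitem{MSS2b} {\sc J.~Min\'a\v{c}, A.~Schultz, J.~Swallow}. Galois module structure of the units modulo $p^m$ of cyclic extensions of degree $p^n$. arXiv:2105.13216.

\bibitem{NSW} {\sc J.~Neukirch, A.~Schmidt, K.~Wingberg}. \emph{Cohomology of number fields}, 2nd edition. Berlin: Springer, 2008.

\bibitem{Positselski} {\sc L.~Positselski}. Galois cohomology of certain field extensions and the divisible case of the Milnor--Kato conjecture. \emph{$K$-Theory} {\bf 36} (2005), 33--50.

\bibitem{TW} {\sc B.~Torrecillas, Th.~Weigel}. Lattices and cohomological Mackey functors for finite cyclic $p$-groups. \emph{Adv.\ Math.} {\bf 244} (2013), 533--569.

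\bibitem{Voevodsky} {\sc V.~Voevodsky}. On motivic cohomology with $\Z/l$-coefficients. \emph{Ann.\ of Math.} (2) {\bf 174} (2011), 401--438.

\end{thebibliography}

\end{document}
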